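\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hB}{\widehat{B}}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pic}{Pic}

\title[Curves generating a semi-abelian variety]{Points at infinity of curves generating a semi-abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the curves that generate an extension $G$ of a fixed complex abelian variety $B$ of dimension $n$ by a torus of rank $r$. We prove that the extensions generated by a curve with $s$ points at infinity depend on at most $s+n-2$ parameters, with no restriction on the genus or on the degree of the curve. Hence a very general extension requires at least $n(r-1)+2$ points at infinity. This is the exact minimum for $n\leq 2$, and it is within $n-2$ of the minimum for every Jacobian of dimension $n\geq 2$. We deduce that, if $B$ is simple, a very general $G$ is not a quotient of the Jacobian of any nodal curve of toric rank less than $n(r-1)/2+1$.
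\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $B$ be a complex abelian variety of dimension $n\geq 1$ and let $G$ be a \emph{semi-abelian variety} of rank $r\geq 1$ with compact part $B$, that is an extension
\[
1\to \Gm^r\to G\to B\to 0 .
\]
These extensions are classified by the points $L=(L_1,\ldots,L_r)$ of $\hB^r$, where $\hB:=\pic^0(B)$. Let $C$ be a smooth connected projective curve and $S\subset C$ a finite set. A morphism $C\setminus S\to G$ \emph{generates} $G$ if its image lies in no translate of a proper closed subgroup. Such morphisms always exist, and they exhibit $G$ as a quotient of the generalized Jacobian of $C$ with modulus $S$ (see \cite[Chapters V and VII]{Serre}). We call the elements of $S$ the \emph{points at infinity}, and we denote by $\sigma(G)$ their least possible number.

A generalized Jacobian has two numerical invariants, the genus and the size of the modulus, and one can ask how small each of them can be made. The genus is already of interest when there is no torus. On a very general abelian variety of dimension $n\geq 4$ it is greater than $n(n-1)/2$ (Pirola \cite{Pirola}, see also \cite{BCV}). Lower bounds are also known for the gonality (Voisin \cite{Voisin}, Martin \cite{Martin}) and for the degree (Engel and Schreieder \cite{ES}).

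Our subject is the modulus. Counting the units on $C\setminus S$ gives $\sigma(G)\geq r+1$, and we know of no better bound in the literature. If the genus $p\geq 2$ of $C$ is prescribed and $G$ is very general, a count of moduli gives $|S|\geq nr-(3p-3)$, but this is empty for large $p$. Curves of large genus move on $B$ in families of arbitrarily large dimension as soon as $n\geq 2$. The problem is to decide how many points at infinity can be saved by using this freedom.

It is convenient to state the answer in terms of line bundles. Let $\Sigma_s\subset\hB^r$ be the set of those $L$ for which there are a smooth connected projective curve $C$, a morphism $f\colon C\to B$ that generates $B$, and a finite set $S\subset C$, such that
\[
|f(S)|\leq s\qquad\text{and}\qquad f^*L_1,\ldots,f^*L_r\ \text{ are trivial on } C\setminus S .
\]
If $\sigma(G)\leq s$, the class of $G$ belongs to $\Sigma_s$. The set $f(S)$, taken up to translation, determines $L$ up to countably many choices, so $\Sigma_s$ has dimension at most $n(s-1)$. We show that each further point contributes at most one parameter, rather than $n$.

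\begin{theorem}
\label{theorem:moduli}
Let $B$ be any complex abelian variety of dimension $n\geq 1$. For all $r\geq 1$ and $s\geq 2$, the set $\Sigma_s$ is contained in a countable union of subvarieties of $\hB^r$ of dimension at most $s+n-2$.
\end{theorem}

\begin{theorem}
\label{theorem:points}
Let $B$ be any complex abelian variety of dimension $n\geq 1$ and let $G$ be a very general extension of $B$ by $\Gm^r$. Then
\[
\sigma(G)\geq n(r-1)+2 .
\]
Equality holds if $n\leq 2$. If $n\geq 2$ and $B$ is isogenous to the Jacobian of a smooth curve, then $\sigma(G)\leq nr$.
\end{theorem}

Thus, for a Jacobian, $\sigma(G)$ equals $nr$ up to an error of at most $n-2$, independent of $r$. For every abelian threefold it equals $3r-1$ or $3r$. We do not determine the exact value for $n\geq 3$. For a very general $B$ of large dimension it may be much larger than our bound, and for $r=1$ the bound is the trivial one.

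The proof of Theorem \ref{theorem:moduli} has a Hodge-theoretic part and a linear-algebraic part. In the first we follow Mumford's method \cite{Mumford}. We pull back a holomorphic $n$-form of $B$ along the moving points at infinity, and we show that a suitable combination of the pull-backs vanishes on a subspace of codimension at most $n$ of the tangent space to the family. The curve enters this relation only through some integer coefficients, which is why its genus plays no role.

In the second part we bound the span of a system of decomposable multivectors with sum zero. The bound is a variant of a theorem of Bastianelli and Picoco on linear spaces in special position \cite[Theorem 2.5]{BPic}, and we obtain it from a lemma on general hyperplane sections which goes back to Lov\'asz \cite{Lovasz}. The earlier result closest to Theorem \ref{theorem:moduli} is Voisin's theorem that the rational equivalence orbit of an effective zero-cycle of degree $k$ on an abelian variety has dimension at most $k-1$ (\cite{Voisin}, see also \cite{AP}). In our situation the zero-cycles have coefficients of both signs and of unbounded size, and they do not stay in one rational equivalence class.

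\medskip

We give two applications. The first says that a correspondence between two curves meets a very general grid of fibres in many distinct points (Proposition \ref{prop:grid}). The second concerns Jacobians of nodal curves.

\begin{theorem}
\label{theorem:nodal}
Let $B$ be a simple abelian variety of dimension $n$ and let $G$ be a very general extension of $B$ by $\Gm^r$. If $G$ is a quotient of the generalized Jacobian $J(D)$ of a connected projective nodal curve $D$, then the rank of $J(D)$ is at least
\[
\frac{n(r-1)}{2}+1 .
\]
\end{theorem}

Every abelian variety is a quotient of a Jacobian. Theorem \ref{theorem:nodal} shows that, for a degenerating abelian variety, this cannot be achieved with any bound on the toric rank of the Jacobian that depends only on the given toric rank. For instance, toric rank $2$ can force toric rank at least $n/2+1$ (Corollary \ref{cor:reduction}).

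\subsection{Plan of the paper}

In Sections \ref{sec:relation} and \ref{sec:bound} we prove Theorems \ref{theorem:moduli} and \ref{theorem:points}. In Section \ref{subsec:families} we cover $\Sigma_s$ by countably many algebraic families, and in Section \ref{subsec:forms} we establish the relation among holomorphic forms. Section \ref{subsec:multivectors} contains the linear algebra. We combine the two in Section \ref{subsec:endproof}, and we treat the very general extension in Section \ref{subsec:points}.

Section \ref{subsec:grid} is devoted to correspondences and Section \ref{subsec:nodal} to Theorem \ref{theorem:nodal}.

\subsection{Notation and preliminaries}
\label{subsec:prelim}

\begin{enumerate}
\item All varieties are defined over $\CC$. A property holds for a \emph{very general} point of an irreducible variety if it holds outside a countable union of proper closed subsets. The abelian variety $B$ is always fixed, and an extension is very general if its class in $\hB^r$ is. We write $N$ and $\widehat N$ for the tangent spaces at the origin of $B$ and $\hB$, and we identify the other tangent spaces with these by translation.

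\item \label{item:ext} An extension of $B$ by a torus with character group $X$ corresponds to a homomorphism $c\colon X\to\hB$ (see \cite[Chapter VII]{Serre}). A homomorphism $G'\to G$ of semi-abelian varieties induces maps $h\colon B'\to B$ and $\tau\colon X\to X'$ such that $h^*\circ c=c'\circ\tau$. The extension with class $L\in\hB^r$ is the fibre product of the $\Gm$-bundles attached to $L_1,\ldots,L_r$. Hence a morphism $f\colon U\to B$ lifts to it if and only if all the $f^*L_a$ are trivial.

\item \label{item:alpha} Suppose that $f\colon C\to B$ generates $B$. Then $f_*\colon J(C)\to B$ is surjective and $f^*\colon\hB\to J(C)$ has finite kernel. The composition
\[
\alpha_f:=f_*\circ f^*\colon \hB\to B
\]
is, up to sign, the polarization induced on $\hB$ by the theta divisor, so it is an isogeny (see \cite{BL}). It is not affected by translating $f$.

\item \label{item:poincare} Let $\mathcal P$ be the Poincar\'e bundle on $B\times\hB$. Its Chern class lies in $H^1(B)\otimes H^1(\hB)$ (see \cite[Section 2.5]{BL}). Given a basis $\eta_1,\ldots,\eta_n$ of $H^{1,0}(\hB)$, we can therefore write
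\[
c_1(\mathcal P)=\sum_{j=1}^n\eta_j\wedge\gamma_j+c',\qquad \gamma_j\in H^{0,1}(B),\quad c'\in H^{1,0}(B)\otimes H^{0,1}(\hB).
\]

\item \label{item:trace} Let $\pi\colon\mathcal C\to Y$ be a smooth proper family of curves over a complex manifold. The push-forward of currents commutes with $\bar\partial$ and lowers the bidegree by $(1,1)$. It thus defines maps
\[
\pi_*\colon H^1(\mathcal C,\Omega^{k+1}_{\mathcal C})\to H^0(Y,\Omega^k_Y),
\]
which satisfy $\pi_*(\pi^*\eta\wedge\xi)=\eta\wedge\pi_*\xi$ for any holomorphic form $\eta$ on $Y$. If $p$ is a section of $\pi$, the Chern class of $\OO_{\mathcal C}(p)$ is represented by the current of integration on $p(Y)$. So, for any holomorphic form $\phi$ on $\mathcal C$,
\[
\pi_*\bigl(c_1(\OO_{\mathcal C}(p))\wedge\phi\bigr)=p^*\phi .
\]

\item \label{item:nodal} Let $D$ be a connected projective nodal curve with dual graph $\Gamma$, and let $C_v$ be the normalizations of its components. The generalized Jacobian $J(D)=\pic^0(D)$ is an extension of $\prod_v J(C_v)$ by the torus with character group $H_1(\Gamma,\ZZ)$. The extension class sends a cycle $\gamma$ to the collection of the classes of the divisors $\partial_v\gamma$. Here $\partial_v\gamma$ is supported on the points of $C_v$ lying over the nodes, and the coefficient of such a point is, up to sign, the coefficient in $\gamma$ of the corresponding edge (see \cite{OS}).
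\end{enumerate}

\section{An infinitesimal relation}
\label{sec:relation}

\subsection{Families of generating curves}
\label{subsec:families}

We first reduce Theorem \ref{theorem:moduli} to a statement on the rank of a differential.

\begin{defin}
\label{def:family}
A \emph{family with $s$ points at infinity} consists of a smooth irreducible variety $Y$, a smooth projective family of connected curves $\pi\colon\mathcal C\to Y$ with sections $p_1,\ldots,p_k$, morphisms
\[
f\colon\mathcal C\to B,\qquad z_1,\ldots,z_s\colon Y\to B,\qquad \ell=(\ell_1,\ldots,\ell_r)\colon Y\to\hB^r,
\]
a map $\nu\colon\{1,\ldots,k\}\to\{1,\ldots,s\}$ and integers $d_{aj}$, such that:
\begin{enumerate}
\item for every $y\in Y$, the map $f_y\colon\mathcal C_y\to B$ generates $B$;
\item \label{item:fam2} $f\circ p_j=z_{\nu(j)}$ for every $j$;
\item \label{item:fam3} $f_y^*\ell_a(y)\simeq\OO_{\mathcal C_y}\bigl(\sum_j d_{aj}\,p_j(y)\bigr)$ for every $y$ and every $a$.
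\end{enumerate}
The \emph{coefficients} of the family are the integers $m_{ai}:=\sum_{\nu(j)=i}d_{aj}$.
\end{defin}

\begin{lemma}
\label{lemma:countable}
There are countably many families with $s$ points at infinity such that the sets $\ell(Y)$ cover $\Sigma_s$. They can be chosen with the following property:
\begin{itemize}
\item[$(\ast)$] for every $y\in Y$ there is a linear map $\iota\colon N\to T_yY$ such that $dz_i\circ\iota=\mathrm{id}_N$ for all $i$ and $d\ell\circ\iota=0$.
\end{itemize}
\end{lemma}
\begin{proof}
A line bundle on $C$ is trivial on $C\setminus S$ exactly when it is associated to a divisor supported on $S$. After enlarging $S$ we may assume that $|f(S)|=s$. Fix the genus of $C$, the degree of $f$ with respect to a polarization, the number $k=|S|$, a surjective map $\nu$ and the integers $d_{aj}$. There are countably many such choices. For each of them, all the tuples $(C,p_1,\ldots,p_k,f,L)$ occur as fibres of a family over a scheme of finite type. On this scheme the first condition of Definition \ref{def:family} is open and condition \eqref{item:fam3} is closed. The conditions $f(p_j)=f(p_{j'})$ for $\nu(j)=\nu(j')$ are closed too, and they define the maps $z_i$. Stratifying the resulting locus by smooth irreducible varieties gives the first assertion.

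To obtain $(\ast)$, replace $Y$ with $Y\times B$ and, over the point $(y,t)$, replace $f_y$ with $f_y+t$ and $z_i(y)$ with $z_i(y)+t$. The elements of $\hB$ are invariant under translation, so \eqref{item:fam3} still holds with $\ell(y,t):=\ell(y)$. We take for $\iota$ the inclusion of the tangent space of the second factor.
\end{proof}

\begin{lemma}
\label{lemma:abel}
For any family with $s$ points at infinity there is an isogeny $\alpha\colon\hB\to B$ such that
\[
\sum_{i=1}^s m_{ai}=0\qquad\text{and}\qquad \sum_{i=1}^s m_{ai}\,z_i=\alpha\circ\ell_a\qquad (a=1,\ldots,r).
\]
\end{lemma}
\begin{proof}
The isogenies $\alpha_{f_y}$ (see \eqref{item:alpha} of Section \ref{subsec:prelim}) vary continuously with $y$ in the discrete group $\Hom(\hB,B)$, so they all coincide with one isogeny $\alpha$. Taking degrees in condition \eqref{item:fam3} gives the first equality, and applying $(f_y)_*$ gives the second.
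\end{proof}

\subsection{Holomorphic forms at the points at infinity}
\label{subsec:forms}

Lemma \ref{lemma:abel} computes the forms $\sum_i m_{ai}z_i^*w$ when $w$ is a holomorphic $1$-form on $B$. We need a counterpart in top degree. From now on $\omega$ is a non-zero holomorphic $n$-form on $B$.

\begin{prop}
\label{prop:forms}
Consider a family with $s$ points at infinity and a polydisc $\Delta\subset Y$. There are holomorphic $(n-1)$-forms $\beta_1,\ldots,\beta_n$ on $\Delta$, independent of $a$, such that
\begin{equation}
\label{eq:forms}
\sum_{i=1}^s m_{ai}\,z_i^*\omega=\sum_{j=1}^n\ell_a^*\eta_j\wedge\beta_j\qquad (a=1,\ldots,r).
\end{equation}
\end{prop}
\begin{proof}
Restrict the family to $\Delta$ and set $F_a:=(f,\ell_a\circ\pi)\colon\mathcal C\to B\times\hB$. The line bundles $F_a^*\mathcal P$ and $\OO_{\mathcal C}(\sum_j d_{aj}p_j)$ agree on all the fibres, so they differ by a line bundle pulled back from $\Delta$. Since $\Delta$ is a polydisc, they are isomorphic.

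We compare their Chern classes in $H^1(\mathcal C,\Omega^1_{\mathcal C})$, using \eqref{item:poincare} of Section \ref{subsec:prelim}. The pull-back of $H^{0,1}(\hB)$ to $\mathcal C$ factors through $H^1(\Delta,\OO_\Delta)=0$. Hence $F_a^*c'=0$, and
\[
\sum_{j=1}^k d_{aj}\,c_1(\OO_{\mathcal C}(p_j))=\sum_{j=1}^n\pi^*\ell_a^*\eta_j\wedge f^*\gamma_j .
\]
Multiply both sides by $f^*\omega$ and apply $\pi_*$. By \eqref{item:trace} of Section \ref{subsec:prelim}, the left-hand side becomes
\[
\sum_{j=1}^k d_{aj}\,p_j^*f^*\omega=\sum_{i=1}^s m_{ai}\,z_i^*\omega .
\]
The right-hand side becomes that of \eqref{eq:forms}, with $\beta_j:=\pi_*f^*(\gamma_j\wedge\omega)$.
\end{proof}

Since the forms $\beta_j$ do not depend on $a$, we may take complex linear combinations of the relations \eqref{eq:forms}. For $u=(u_1,\ldots,u_r)\in\CC^r$ and $y\in Y$, set
\[
m_i(u):=\sum_{a=1}^r u_a m_{ai},\qquad T_u:=\ker\Bigl(\sum_{a=1}^r u_a\,d\ell_a\colon T_yY\to\widehat N\Bigr).
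\]

\begin{cor}
\label{cor:relation}
The subspace $T_u$ has codimension at most $n$ in $T_yY$, and the form $\sum_i m_i(u)\,z_i^*\omega$ restricts to zero on $T_u$.
\end{cor}
\begin{proof}
The space $\widehat N$ has dimension $n$. By \eqref{eq:forms} the form equals $\sum_j\bigl(\sum_a u_a\ell_a^*\eta_j\bigr)\wedge\beta_j$, and each of the $1$-forms $\sum_a u_a\ell_a^*\eta_j$ vanishes on $T_u$.
\end{proof}

\section{The number of moduli}
\label{sec:bound}

\subsection{Relations among decomposable multivectors}
\label{subsec:multivectors}

In this section $E$ is a finite-dimensional complex vector space. The next lemma is a form of Lov\'asz's theorem on general hyperplane sections of a family of subspaces \cite{Lovasz}. Over $\CC$ it has a short proof by differentiation.

\begin{lemma}
\label{lemma:hyperplane}
Let $U_1,\ldots,U_k$ be subspaces of dimension at least $2$ which span $E$, and let $H\subset E$ be a general hyperplane. Then one of the following holds:
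\begin{enumerate}
\item \label{item:span} the subspaces $U_i\cap H$ span $H$;
\item \label{item:split} there is a partition $\{1,\ldots,k\}=I\sqcup J$ into non-empty sets such that the subspaces $\sum_{i\in I}(U_i\cap H)$ and $\sum_{i\in J}(U_i\cap H)$ meet only in $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\phi\in E^*$ let $E_\phi:=\sum_i(U_i\cap\ker\phi)$, and let $A_\phi\subset E^*$ be its annihilator. There is a dense Zariski open set of $E^*$ on which $\phi$ is non-zero on each $U_i$ and the spaces $A_\phi$ form a vector bundle. Take $\phi$ in this open set, put $H=\ker\phi$, and assume that \eqref{item:span} fails.

Then there is an element $\psi\in A_\phi$ which is not a multiple of $\phi$. As $\psi$ vanishes on $U_i\cap H$, we have $\psi|_{U_i}=c_i\,\phi|_{U_i}$ for some $c_i\in\CC$. The numbers $c_i$ are not all equal, because the $U_i$ span $E$.

Given $\chi\in E^*$, extend $\psi$ to a holomorphic family $\psi_t\in A_{\phi+t\chi}$, for small $t$. On $U_i$ we have $\psi_t=c_i(t)(\phi+t\chi)$, with $c_i(t)$ holomorphic and $c_i(0)=c_i$. Differentiating at $t=0$ we find
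\[
\dot\psi(v)=c_i\,\chi(v)\qquad\text{for all } v\in U_i\cap H .
\]
Suppose now that $\sum_i v_i=0$, with $v_i\in U_i\cap H$. Applying $\dot\psi$ we get $\chi(\sum_i c_iv_i)=0$. Since $\chi$ is arbitrary, $\sum_i c_iv_i=0$. Therefore there is a well-defined endomorphism of $E_\phi$ which acts on $U_i\cap H$ as multiplication by $c_i$. Its eigenspaces are independent, so \eqref{item:split} holds with $I=\{i: c_i=c_1\}$.
\end{proof}

The following statement is close to \cite[Theorem 2.5]{BPic}. We include a proof, because our minimality assumption refers to one given relation.

\begin{prop}
\label{prop:multivectors}
Let $U_1,\ldots,U_k\subset E$ be subspaces of dimension $n\geq 1$ and let $\omega_i$ be a generator of $\bigwedge^nU_i\subset\bigwedge^nE$. Assume that $\omega_1+\cdots+\omega_k=0$ and that no non-empty proper subsum is zero. Then
\[
\dim(U_1+\cdots+U_k)\leq n+k-2 .
\]
\end{prop}
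\begin{proof}
We may assume that the $U_i$ span $E$, and we argue by induction on $n$. For $n=1$ we have $k$ linearly dependent vectors, and the statement is clear.

Let $n\geq 2$. Take a general $\phi\in E^*$, with kernel $H$, and let $\omega_i'$ be the contraction of $\omega_i$ with $\phi$. Then $\omega_i'$ generates $\bigwedge^{n-1}(U_i\cap H)$, and $\sum_i\omega_i'=0$. A non-zero element of $\bigwedge^nE$ has non-zero contraction with a general linear form, so no non-empty proper subsum of the $\omega'_i$ is zero. By induction,
\[
\dim\sum_i(U_i\cap H)\leq n+k-3 .
\]
If case \eqref{item:split} of Lemma \ref{lemma:hyperplane} occurred, the element $\sum_{i\in I}\omega_i'=-\sum_{i\in J}\omega_i'$ would lie in the $(n-1)$-th exterior powers of two subspaces with zero intersection. As $n-1\geq 1$, it would be zero, a contradiction. Thus the spaces $U_i\cap H$ span $H$, and $\dim E=\dim H+1\leq n+k-2$.
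\end{proof}

\subsection{End of proof of Theorem \ref{theorem:moduli}}
\label{subsec:endproof}

\begin{proof}[Proof of Theorem \ref{theorem:moduli}]
Consider a family with $s$ points at infinity which has property $(\ast)$, and fix $y\in Y$. By Lemma \ref{lemma:countable} and generic smoothness, it is enough to prove that the differential $d\ell$ at $y$ has rank at most $s+n-2$.

\emph{Step I: a relation among decomposable forms.}

\noindent Choose $u_1,\ldots,u_r\in\CC$ linearly independent over $\QQ$. As the $m_{ai}$ are integers, for every subset $I\subset\{1,\ldots,s\}$ we have
\begin{equation}
\label{eq:generic}
\sum_{i\in I}m_i(u)=0\quad\Longrightarrow\quad\sum_{i\in I}m_{ai}=0\quad\text{for all } a .
\end{equation}
In particular, if $m_i(u)=0$, then $m_{ai}=0$ for all $a$. Let $I_0$ be the set of the other indices. If $I_0$ is empty, then $d\ell=0$ by Lemma \ref{lemma:abel}, and we are done. So assume that $I_0\neq\emptyset$.

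Let $E:=T_u^*$ and let $x_i\colon T_u\to N$ be the restriction of $dz_i$. By $(\ast)$, the image of $\iota$ is contained in $T_u$ and $x_i\circ\iota=\mathrm{id}_N$. Hence
\[
U_i:=x_i^*N^*\subset E
\]
has dimension $n$. For $i\in I_0$, the form $\omega_i:=m_i(u)\,x_i^*\omega$ generates $\bigwedge^nU_i$. By Corollary \ref{cor:relation}, $\sum_{i\in I_0}\omega_i=0$. Removing minimal vanishing subsums one after the other, we obtain a partition
\[
I_0=I_1\sqcup\cdots\sqcup I_b,\qquad b\geq 1,
\]
such that each family $(\omega_i)_{i\in I_h}$ satisfies the hypotheses of Proposition \ref{prop:multivectors}.

\emph{Step II: the contribution of one block.}

\noindent Set $V_h:=\sum_{i\in I_h}U_i$. By Proposition \ref{prop:multivectors}, $\dim V_h\leq n+|I_h|-2$. The map $\iota^*\colon V_h\to N^*$ is surjective, so its kernel $V_h^0$ satisfies
\begin{equation}
\label{eq:block}
\dim V_h^0\leq |I_h|-2 .
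\end{equation}
Pulling back the relation $\sum_{i\in I_h}\omega_i=0$ by $\iota$, we find $\sum_{i\in I_h}m_i(u)=0$. By \eqref{eq:generic}, $\sum_{i\in I_h}m_{ai}=0$ for every $a$. Since $\iota^*x_i^*w=w$ for $w\in N^*$, it follows that
\begin{equation}
\label{eq:inblock}
\sum_{i\in I_h}m_{ai}\,x_i^*w\in V_h^0\qquad\text{for all } w\in N^*\text{ and all } a .
\end{equation}

\emph{Step III: conclusion.}

\noindent By Lemma \ref{lemma:abel}, on $T_u$ we have
\[
d\alpha\circ d\ell_a=\sum_{h=1}^b\sum_{i\in I_h}m_{ai}\,x_i ,
\]
and $d\alpha\colon\widehat N\to N$ is an isomorphism. By \eqref{eq:inblock}, all the coordinates of $d\ell|_{T_u}$ belong to $V_1^0+\cdots+V_b^0$. Thus \eqref{eq:block} gives
\[
\rk\bigl(d\ell|_{T_u}\bigr)\leq|I_0|-2b\leq s-2 .
\]
As $T_u$ has codimension at most $n$ in $T_yY$, the rank of $d\ell$ is at most $s+n-2$.
\end{proof}

\subsection{Proof of Theorem \ref{theorem:points}}
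\label{subsec:points}

\begin{cor}
\label{cor:verygeneral}
A very general point of $\hB^r$ does not belong to $\Sigma_{n(r-1)+1}$.
\end{cor}
\begin{proof}
If $r\geq 2$, apply Theorem \ref{theorem:moduli} with $s=n(r-1)+1$, so that $s+n-2=nr-1$. If $r=1$ we have to consider $\Sigma_1$. For a family with one point at infinity, Lemma \ref{lemma:abel} gives $m_{11}=0$ and $\alpha\circ\ell_1=0$. Hence $\Sigma_1$ consists of torsion points.
\end{proof}

The upper bounds come from a single curve.

\begin{lemma}
\label{lemma:upper}
Let $C$ be a smooth curve of genus $n\geq 1$ and let $M_1,\ldots,M_r\in\pic^0(C)$. There is a set $S\subset C$ outside which all the $M_a$ are trivial, with $|S|\leq r+1$ if $n=1$ and $|S|\leq nr$ if $n\geq 2$.
\end{lemma}
\begin{proof}
Given a point $p\in C$, the Riemann--Roch theorem shows that $M_a\simeq\OO_C(D_a-np)$ for an effective divisor $D_a$ of degree $n$. This settles the case $n=1$. For $n\geq 2$ consider the morphism
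\[
C^n\to\pic^0(C),\qquad (q_1,\ldots,q_n)\mapsto\OO_C\bigl(q_1+\cdots+q_{n-1}-(n-1)q_n\bigr).
\]
Its differential is invertible at a general point, because $n$ general points impose independent conditions on the canonical system. Being proper, the morphism is surjective. So $M_1$ is trivial outside some points $q_1,\ldots,q_n$. Taking $p=q_n$, each of the remaining line bundles requires at most $n$ more points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:points}]
If $C\setminus S\to G$ generates $G$, its projection to $B$ extends to a morphism $f\colon C\to B$ that generates $B$. By \eqref{item:ext} of Section \ref{subsec:prelim}, the class $L$ of $G$ lies in $\Sigma_{|S|}$. The lower bound follows from Corollary \ref{cor:verygeneral}.

Since $L$ is very general, $L_1,\ldots,L_r$ are linearly independent over $\ZZ$. It follows that no proper closed subgroup $G'$ of $G$ maps onto $B$. Indeed, $G/G'$ would be a non-trivial quotient of $\Gm^r$. Then a non-trivial character of $\Gm^r$ would extend to $G$, and the corresponding combination of the $L_a$ would vanish. Therefore a curve in $G$ generates $G$ as soon as its projection generates $B$.

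Assume that there is an isogeny $J(C)\to B$, and let $f\colon C\to B$ be its composition with an Abel--Jacobi map. Applying Lemma \ref{lemma:upper} to the bundles $f^*L_a$ and lifting $f$ to $G$ over $C\setminus S$, we get $\sigma(G)\leq r+1$ if $n=1$ and $\sigma(G)\leq nr$ if $n\geq 2$.

Finally, for $n\leq 3$ the Jacobians of smooth curves contain a non-empty open subset of $\mathcal A_n$, and every isogeny class is dense in $\mathcal A_n$. So $B$ is always isogenous to such a Jacobian. For $n=1$ and $n=2$ the upper and the lower bound coincide.
\end{proof}

\section{Applications}
\label{sec:applications}

\subsection{Correspondences and grids}
\label{subsec:grid}

Let $X_1$ and $X_2$ be smooth projective curves and let $S_i\subset X_i$ be a set of $m_i$ points. We call
\[
\Gamma(S_1,S_2):=(S_1\times X_2)\cup(X_1\times S_2)
\]
the associated \emph{grid}. A curve in $X_1\times X_2$ that dominates both factors meets the grid in at least $\max\{m_1,m_2\}$ points. One could try to get close to this number with a curve of high degree that crosses the grid only at its nodes. For a large and very general grid this is impossible.

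\begin{prop}
\label{prop:grid}
Let $X_1$ and $X_2$ have genera $g_1,g_2\geq 2$, and assume that $\Hom(J(X_1),J(X_2))=0$. Let $m_1,m_2\geq 2$ and let $(S_1,S_2)\in X_1^{m_1}\times X_2^{m_2}$ be very general. Then every irreducible curve $Z\subset X_1\times X_2$ that dominates both factors meets $\Gamma(S_1,S_2)$ in at least
\[
m_1+m_2-g_1-g_2+2
\]
distinct points.
\end{prop}
\begin{proof}
Set $B:=J(X_1)\times J(X_2)$, $n:=g_1+g_2$, $r:=m_1+m_2-2$ and $s:=m_1+m_2-n+1$. We may assume that $s\geq 2$, since $Z$ meets the grid in at least two points. Embed $X_1\times X_2$ in $B$, and identify $\hB$ with $\pic^0(X_1)\times\pic^0(X_2)$ by restriction. Writing $S_i=\{q_{i1},\ldots,q_{im_i}\}$, the $r$ classes $\OO_{X_i}(q_{ij}-q_{i1})$ with $j\geq 2$ define a morphism
\[
\ell\colon X_1^{m_1}\times X_2^{m_2}\to\hB^r .
\]
The difference map of a curve of genus at least $2$ is generically finite, hence so is $\ell$. Its image has dimension $m_1+m_2>s+n-2$. By Theorem \ref{theorem:moduli}, $\ell(S_1,S_2)\notin\Sigma_s$.

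Let $f\colon C\to Z\subset B$ be the normalization. The abelian subvariety generated by $Z$ maps onto both Jacobians, and these have no common isogeny factor, so $f$ generates $B$. The pull-backs to $C$ of the $r$ classes above are trivial outside $S:=f^{-1}(\Gamma(S_1,S_2))$. Therefore $f(S)=Z\cap\Gamma(S_1,S_2)$ has more than $s$ elements.
\end{proof}

\subsection{Proof of Theorem \ref{theorem:nodal}}
\label{subsec:nodal}

We compare the extension classes of $J(D)$ and $G$ under a homomorphism, as is done for isogenies in \cite{BP} and \cite[Section 4.2]{MP}. To pass from points at infinity to the rank of $J(D)$ we need a fact on graphs.

\begin{lemma}
\label{lemma:graph}
Let $\Gamma$ be a finite graph with first Betti number $t$, and let $v$ be a vertex. At most $2t$ of the half-edges at $v$ belong to edges that lie on a cycle.
\end{lemma}
\begin{proof}
Delete the edges that lie on no cycle, and let $\Gamma'$ be the connected component of $v$ in what remains. If $\Gamma'$ has no edges, there is nothing to prove. Otherwise all its vertices have valence at least $2$, and
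\[
\sum_{w\in\Gamma'}(\mathrm{val}(w)-2)=2b_1(\Gamma')-2\leq 2t-2 .
\]
Hence $\mathrm{val}(v)\leq 2t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:nodal}]
Let $t$ be the rank of $J(D)$, that is the first Betti number of the dual graph $\Gamma$. A surjection $J(D)\to G$ induces a surjection $\prod_vJ(C_v)\to B$ and a homomorphism $\ZZ^r\to H_1(\Gamma,\ZZ)$. Denote by $\gamma_1,\ldots,\gamma_r$ the images of the standard basis.

As $B$ is simple, there is a vertex $v$ such that $J(C_v)\to B$ is surjective. Composing with an Abel--Jacobi map we get a morphism $f\colon C_v\to B$ that generates $B$. By \eqref{item:ext} and \eqref{item:nodal} of Section \ref{subsec:prelim},
\[
f^*L_a\simeq\OO_{C_v}(\pm\,\partial_v\gamma_a)\qquad(a=1,\ldots,r).
\]
The divisors $\partial_v\gamma_a$ involve only those points of $C_v$ whose edges lie on a cycle. By Lemma \ref{lemma:graph} there are at most $2t$ such points, so $L\in\Sigma_{2t}$. Corollary \ref{cor:verygeneral} now gives $2t\geq n(r-1)+2$.
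\end{proof}

\begin{rmk}
Let $B=J(C)$ and $k=\lceil n/2\rceil$. The map $C^{2k}\to\pic^0(C)$ given by a sum of $k$ differences of points is surjective. So a general $G$ is a quotient of the Jacobian of a curve obtained from $C$ by gluing $rk$ disjoint pairs of points. For simple Jacobians of even dimension, Theorem \ref{theorem:nodal} therefore determines the least rank up to an error of $n/2-1$.
\end{rmk}

We conclude with the consequence for degenerating abelian varieties. Set $K:=\CC((t))$. We say that an abelian variety over $K$ has \emph{reduction} $G$ if $G$ is the identity component of the special fibre of its N\'eron model. When $B$ is principally polarized, every extension $G$ of $B$ arises in this way, by Mumford's construction (see \cite[Chapter III]{FC}).

\begin{cor}
\label{cor:reduction}
Let $B$ and $G$ be as in Theorem \ref{theorem:nodal}, and let $A$ be an abelian variety over $K$ with reduction $G$. Let $X$ be a smooth projective curve over $\overline K$ with a surjective homomorphism $h\colon J(X)\to A_{\overline K}$. Then the semistable reduction of $J(X)$ has toric rank at least $n(r-1)/2+1$. In particular, if $n\geq 3$ and $r\geq 2$, the identity component of $\ker h$ does not have potentially good reduction.
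\end{cor}
\begin{proof}
There is a homomorphism $h'\colon A_{\overline K}\to J(X)$ such that $h\circ h'$ is multiplication by a positive integer. Pass to a finite extension of $K$ over which $X$, $h$ and $h'$ are defined and $X$ has a semistable model, with special fibre $D$. The reduction of $A$ is still $G$, and the reduction of $J(X)$ is $J(D)$ (see \cite[Sections 7.4 and 9.7]{BLR}). The maps $h$ and $h'$ extend to the N\'eron models. They induce homomorphisms $G\to J(D)\to G$ whose composition is surjective, so Theorem \ref{theorem:nodal} applies.

For the last assertion, observe that toric ranks are additive up to isogeny, and that $n(r-1)/2+1>r$ when $n\geq 3$ and $r\geq 2$.
\end{proof}

\end{document}
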